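# Non-finite axiomatizability of expanding products over Noetherian time

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Expanding products* are bimodal logics of structures that grow along a flow of time. Gabelaia, Kurucz, Wolter and Zakharyaschev proved that many of them are decidable when time is Noetherian, and asked whether the *expanding commutator* axiomatizes them. Recent work answers this for several pairs whose growing component is $\mathsf{GL}$.

We show that $(\mathsf H\times\mathsf V)^e$ has no finite axiomatization at all when $\mathsf H$ is $\mathsf{GL}$, $\mathsf{Grz}$, $\mathsf{GL.3}$ or $\mathsf{Grz.3}$ and $\mathsf V$ is $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{K4.3}$ or $\mathsf{S4.3}$. For $\mathsf H=\mathsf{GL}$, the commutators are moreover Kripke incomplete. We then give complete axiomatizations of $(\mathsf{GL}\times\mathsf{K4})^e$ and $(\mathsf{GL}\times\mathsf{S4})^e$ in the language with the tangle modality.

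## 1 Introduction

The axiomatization of expanding products with a Noetherian component has been an open problem since the work of Gabelaia, Kurucz, Wolter and Zakharyaschev [8]. Their decidability proofs rest on Kruskal's theorem and yield no calculus. The candidate they proposed, the expanding commutator $[\mathsf H,\mathsf V]^e$, adds two interaction axioms to the horizontal (temporal) logic $\mathsf H$ and the vertical logic $\mathsf V$.

We show that neither the commutator nor any finite extension of it suffices when time is Noetherian and $\mathsf V$ is one of $\mathsf{K4},\mathsf{S4},\mathsf{K4.3},\mathsf{S4.3}$. The same holds for linear time when $\mathsf V$ is $\mathsf{GL}$ or $\mathsf{Grz}$.

The method comes from Fernández-Duque's proof that dynamic topological logic is not finitely axiomatizable [6]. There, a cluster with $k$ colours is attached discontinuously to a structure whose clusters each lack one colour, and only a tangle of width $k$ detects the discontinuity. We use such a configuration against Löb's axiom: a cluster with all $k$ colours forces time to go on forever, while clusters that lack a colour let it stop.

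### 1.1 Previous work on expanding products

Expanding products were introduced in [12]. The commutator is complete when $\mathsf H$ is $\mathsf K$, $\mathsf{K4}$, $\mathsf{S4}$ or $\mathsf{S5}$ and $\mathsf V$ is Horn axiomatizable [7].

The closest work is by Chopoghloo, Fernández-Duque, Joosten and Santiago-Fernández [1]. They prove that $[\mathsf H,\mathsf{GL}]^e$ is complete for $\mathsf H\in\{\mathsf{K4},\mathsf{GL}\}$, and incomplete when $\mathsf H$ is $\mathsf{Grz}$ or lies between $\mathsf{K4.3}$ and $\mathsf{Grz.3}$. Their counterexamples apply to further pairs, but do not exclude a repair by finitely many axioms. Their completeness proof for $(\mathsf{GL}\times\mathsf{GL})^e$ uses simulation formulas, which do not exist over $\mathsf{K4}$ [3].

Kurucz and Marcelino [11] proved that $\mathsf{K4.3}\times\mathsf K$ and related products are not finitely axiomatizable. Section 6.2 adapts an obstruction of their kind to Noetherian time.

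The tangle modality is due to Dawar and Otto [2]. Section 7 combines the tangled simulation formulas and continuity axioms of [3, 5] with the selection method of [1].

### 1.2 Layout of the paper

Section 2 reviews expanding products. Section 3 introduces limit models, our tool for proving underivability, and Section 4 defines the formulas to which we apply it. Sections 5 and 6 treat branching and linear time, ending with the main result, Theorem 6.5. Section 7 gives the complete axiomatization with tangles.

## 2 Expanding products

Formulas are built from variables using Booleans and the diamonds $\Diamond_h,\Diamond_v$, with duals $\Box_h,\Box_v$. We put $\Diamond^+\varphi=\varphi\vee\Diamond\varphi$ and $\Box^+\varphi=\varphi\wedge\Box\varphi$. The number of subformulas of $\varphi$ is $|\varphi|$. A *logic* is a normal bimodal logic. It is *finitely axiomatizable* if it is the least logic containing some finite set.

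**Definition 2.1.** An *expanding frame* consists of a frame $(T,R)$ of *times* and a *vertical frame* $(D_t,S_t)$ for each $t\in T$, such that $(D_t,S_t)$ is a subframe of $(D_{t'},S_{t'})$ whenever $tRt'$. Formulas are evaluated at pairs $(t,x)$ with $x\in D_t$:

- $(t,x)\models\Diamond_h\varphi$ iff $(t',x)\models\varphi$ for some $t'$ with $tRt'$;
- $(t,x)\models\Diamond_v\varphi$ iff $(t,y)\models\varphi$ for some $y$ with $xS_ty$.

The logic $(\mathsf H\times\mathsf V)^e$ consists of the formulas valid on all expanding frames whose time is an $\mathsf H$-frame and whose vertical frames are $\mathsf V$-frames. The commutator $[\mathsf H,\mathsf V]^e$ is the least logic containing $\mathsf H$ for $\Diamond_h$, $\mathsf V$ for $\Diamond_v$, and
$$\mathsf{LC}:\ \Diamond_v\Diamond_hp\to\Diamond_h\Diamond_vp,\qquad\qquad \mathsf{CR}:\ \Diamond_v\Box_hp\to\Box_h\Diamond_vp.$$

A frame is *Noetherian* if it has no infinite path $t_0Rt_1R\cdots$ with $t_i\ne t_{i+1}$ for all $i$. The frames for $\mathsf{GL}$ are the Noetherian strict orders, and those for $\mathsf{Grz}$ are their reflexive closures. The suffix $\mathsf{.3}$ adds *weak connectedness*: any two distinct successors of a point are comparable.

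In our constructions time is given as a Noetherian strict order. We take $R$ to be either this order (the *strict reading*) or its reflexive closure (the *reflexive reading*). The arguments of Sections 3, 5 and 6 work for both readings unless one is specified.

The *run of $x$ from $t$* is the set of pairs $(t',x)$ with $t'$ equal to or later than $t$. A formula *occurs* in a set of points if it is true at one of them.

## 3 Limit models

As in [6], our countermodels have a well-behaved body and a small head. Here the head is attached by a limit, which lets a single model handle substitution instances of every depth. Fix a non-principal ultrafilter on $\omega$, and say that a property holds for *most* $n$ if the set of such $n$ belongs to it.

**Definition 3.1.** A *limit model* consists of

1. an expanding model with Noetherian linear time, the *body*;
2. a finite Kripke model for $\Diamond_v$, the *head*;
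3. a set $E_u(n)$ of points of the body, for each head point $u$ and each $n<\omega$.

Truth in the body is as usual. In the head, variables, Booleans and $\Diamond_v$ are evaluated as usual, and
$$u\models\Diamond_h\psi\quad\text{iff}\quad\psi\text{ occurs in }E_u(n)\text{ for most }n.$$
In the reflexive reading we add "or $u\models\psi$" on the right.

**Lemma 3.2.** *Let $\mathsf L$ be a logic. Suppose that for every $m$ there is a limit model such that*

1. *the frame of the body validates $\mathsf L$;*
2. *every substitution instance of every $\varphi\in\mathsf L$ with $|\varphi|\le m$ is true throughout the head;*
3. *some member of $\mathsf L$ fails in the head.*

*Then $\mathsf L$ is not finitely axiomatizable.*

*Proof.* In a limit model both diamonds preserve finite unions of truth sets, including the empty union. Hence the formulas all of whose substitution instances are true everywhere form a logic. For large $m$, this logic contains any given finite subset of $\mathsf L$ but does not contain $\mathsf L$. ∎

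To check the second condition we imitate the head by an ordinary time slice. Fix a formula $\varphi$ and a substitution $\sigma$. The *type* of a head point is the set of subformulas $\psi$ of $\varphi$ such that $\sigma(\psi)$ is true there. There are at most $2^{|\varphi|}$ types.

A *branch* for a frame $(D,S)$ is a pair $(t,\iota)$, where $t$ is a time of the body and $\iota$ embeds $(D,S)$ as a subframe of the vertical frame at $t$. A family of branches determines an expanding frame $\mathfrak F$ as follows. There is a new first time $t_*$, with vertical frame $(D,S)$. For each branch $(t,\iota)$, it is followed by a separate copy of the body from $t$ on, in which $\iota(x)$ is identified with $x$. The time of $\mathfrak F$ is Noetherian, and it is linear if there is only one branch.

**Lemma 3.3.** *Suppose that $g$ maps $D$ into the head, and that:*

1. *Every type found in the head is the type of some $g(x)$. For each $x\in D$, the types of the points $g(y)$ with $xSy$ are exactly the types of the vertical successors of $g(x)$.*
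2. *For each $x\in D$ and each subformula $\Diamond_h\psi$ of $\varphi$, the formula $\sigma(\psi)$ occurs in $E_{g(x)}(n)$ for most $n$ iff it occurs on the run of $\iota(x)$ from $t$ for some branch $(t,\iota)$ of the family.*

*If $\varphi$ is valid on $\mathfrak F$, then $\sigma(\varphi)$ is true throughout the head.*

*Proof.* Let $(t_*,x)$ correspond to $g(x)$, and let each point of a copy correspond to its original. Make $p$ true at a point of $\mathfrak F$ iff $\sigma(p)$ is true at the corresponding point.

By induction, the same equivalence holds for every subformula of $\varphi$. It is immediate in the copies, which are closed under both relations. At $t_*$, the step for $\Diamond_v$ is condition 1 and the step for $\Diamond_h$ is condition 2, together with the induction hypothesis at the point itself in the reflexive reading. Thus $\varphi$ belongs to the type of each $g(x)$, and these are all the types in the head. ∎

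## 4 Trouble formulas

We need one family of formulas for branching time and two for linear time.

**Definition 4.1.** For $k\ge2$, let
$$\begin{aligned}
\mathtt{Bundle}^k&=\Box_v^+\textstyle\bigwedge_{i=1}^k\Diamond_v\Box_hc_i,\\
\mathtt{Pass}^k&=a\to\Box_v\big(c_1\to\Box_v(c_2\to\cdots\Box_v(c_k\to\neg a\wedge\Diamond_ha)\cdots)\big),\\
\mathtt{Trouble}^k&=\mathtt{Bundle}^k\wedge\Box_v^+\Box_h\mathtt{Pass}^k\to\Box_h\neg a.
\end{aligned}$$

Think of the $c_i$ as colours and of $a$ as a token. The formula $\mathtt{Bundle}^k$ provides endless vertical paths on which the colours recur and persist in time. The formula $\mathtt{Pass}^k$ says that a point reached from the token through all $k$ colours receives the token strictly later. Together they would keep the token moving forever.

**Proposition 4.2.** *$\mathtt{Trouble}^k$ is valid on every expanding frame with transitive Noetherian time and transitive vertical frames.*

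*Proof.* Suppose it fails at $(t_0,x_0)$. Let $O$ consist of $x_0$ and its vertical successors at $t_0$. Call $(t,x)$ *good* if $t_0Rt$, $x\in O$ and $(t,x)\models a$. A good pair exists, since $(t_0,x_0)\models\Diamond_ha$.

Given a good pair $(t,x)$, use $\mathtt{Bundle}^k$ to find a vertical path $x,y_1,\dots,y_k$ in $O$ with $(t_0,y_i)\models\Box_hc_i$. The path is still present at $t$, where $y_i$ satisfies $c_i$. By $\mathtt{Pass}^k$ we have $(t,y_k)\models\neg a\wedge\Diamond_ha$. So there is a good pair $(t',y_k)$ with $tRt'$ and $t'\ne t$. Iterating contradicts the assumption that time is Noetherian. ∎

The other two families express that events on different runs must happen in some order.

**Definition 4.3.** Let $K\ge2$ be even. Let $\gamma_j$ be the variable $c$ for even $j$, and $\neg c$ for odd $j$. Put
$$\mathtt{Path}(\beta)=\Diamond_v\big(\gamma_1\wedge\Diamond_v(\gamma_2\wedge\cdots\Diamond_v(\gamma_{K+2}\wedge\beta)\cdots)\big),$$
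and let $\mathtt{Path}^\Box(\beta)$ be the same formula with $\Box_h\gamma_j$ in place of each $\gamma_j$. Define
$$\begin{aligned}
\mathtt{Race}^K&=\Diamond_hd\wedge\mathtt{Path}^\Box(\Diamond_he)\to\Diamond_h\big((d\wedge\mathtt{Path}(\Diamond_h^+e))\vee(\Diamond_h^+d\wedge\mathtt{Path}(e))\big),\\
\mathtt{Fan}^k&=\textstyle\bigwedge_{i=1}^k\Diamond_v\Diamond_hc_i\to\Diamond_h\big(\Diamond_v\bigvee_{i=1}^kc_i\wedge\bigwedge_{i=1}^k\Diamond_v\Diamond_h^+c_i\big).
\end{aligned}$$

**Proposition 4.4.** *$\mathtt{Race}^K$ and $\mathtt{Fan}^k$ are valid on every expanding frame with transitive, weakly connected time.*

*Proof.* Choose witnesses for the diamonds in the antecedent. Among the finitely many times chosen, one is equal or $R$-related to each of the others. The chosen vertical points and edges persist to that time, so it witnesses the consequent. ∎

## 5 Branching time

We now define a limit model $\mathfrak M_k$ refuting $\mathtt{Trouble}^k$. Its body is a chain of blocks, each lacking one colour. The token cannot be passed within a block, so it moves up one block at a time and eventually stops. The head is a cluster with all $k$ colours, and it behaves like a point infinitely far down the chain.

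**Definition 5.1.** The times of the body are the natural numbers, smaller numbers being later. At each time the vertical frame is $\omega\times\omega$, linearly ordered by
$$(j,l)\preccurlyeq(j',l')\quad\text{iff}\quad j>j',\text{ or }j=j'\text{ and }l\le l'.$$
The set $\{j\}\times\omega$ is *block $j$*. Colour its points with $1,\dots,k$ so that the colour congruent to $j$ modulo $k$ is absent and every other colour appears infinitely often. The variable $c_i$ is true at the points of colour $i$, at all times. The variable $a$ is true on block $j$ at time $j$, and nowhere else.

The head is a reflexive cluster $\{u_1,\dots,u_k\}$, where $u_i$ satisfies $c_i$ and no other variable. The set $E_{u_i}(n)$ consists of all $(t,x)$ such that $x$ has colour $i$ and lies in a block $j\ge n$.

These sets decrease with $n$. So a formula occurs in $E_{u_i}(n)$ for most $n$ iff it does so for all $n$.

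**Lemma 5.2.** *$\mathtt{Trouble}^k$ fails in the head of $\mathfrak M_k$.*

*Proof.* Each $u_i$ satisfies $\Box_hc_i$ and $\Diamond_ha$, so it suffices to show that $\mathtt{Pass}^k$ is true everywhere. Suppose $a$ holds at a point. That point lies in some block $j$, at time $j$. A vertical path through all $k$ colours must leave block $j$, and so ends in a block $j'<j$. At its end $a$ is false at time $j$ and true at the later time $j'$. ∎

**Lemma 5.3.** *Suppose $2^{|\varphi|}<k$ and $\varphi\in(\mathsf{GL}\times\mathsf{S4.3})^e$. Then, in the strict reading, every instance $\sigma(\varphi)$ is true throughout the head of $\mathfrak M_k$. The same holds for $\mathsf{Grz}$ in the reflexive reading.*

*Proof.* Some head point $u_b$ has the same type as another. Let $(D,S)=(\omega,\le)$. Let $i_0,i_1,\dots$ list the colours other than $b$, each infinitely often, and put $g(q)=u_{i_q}$. Condition 1 of Lemma 3.3 holds.

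Choose $J$ so large that, for each $i$ and each subformula $\Diamond_h\psi$ of $\varphi$, if $\sigma(\psi)$ occurs in $E_{u_i}(J)$ then it occurs in every $E_{u_i}(n)$.

We add a branch for each $q\in D$ and each such $\psi$ with $\sigma(\psi)$ occurring in $E_{g(q)}(J)$. Pick a witness $(t,x)\in E_{g(q)}(J+k)$, with $x$ in block $j$. Pick $j^-$ and $j^+$ congruent to $b$ modulo $k$ with
$$J\le j^-<j<j^+.$$
Blocks $j^-$ and $j^+$ contain every colour other than $b$ infinitely often. Hence there is an order embedding $\iota$ such that

- $\iota(r)$ has colour $i_r$ for every $r$;
- $\iota(q)=x$;
- $\iota(r)$ lies in block $j^+$ for $r<q$, and in block $j^-$ for $r>q$.

The branch is $(t,\iota)$.

These branches provide every witness required by condition 2. Conversely, on every branch the run of $\iota(r)$ lies within $E_{g(r)}(J)$, so by the choice of $J$ it provides no other witnesses. The resulting frame $\mathfrak F$ has Noetherian time and linearly ordered vertical frames, so it validates $\varphi$. Lemma 3.3 applies. ∎

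**Theorem 5.4.** *No logic that contains every $\mathtt{Trouble}^k$ and is contained in $(\mathsf{GL}\times\mathsf{S4.3})^e$ or in $(\mathsf{Grz}\times\mathsf{S4.3})^e$ is finitely axiomatizable.*

*Proof.* Apply Lemma 3.2 to $\mathfrak M_k$ with $k>2^m$, using Lemmas 5.2 and 5.3. ∎

**Corollary 5.5.** *Every finitely axiomatizable logic between $[\mathsf{GL},\mathsf{K4}]^e$ and $(\mathsf{GL}\times\mathsf{S4.3})^e$ is Kripke incomplete.*

*Proof.* By Theorem 5.4, it suffices to show that $\mathtt{Trouble}^k$ is valid on every Kripke frame $(W,R_h,R_v)$ for $[\mathsf{GL},\mathsf{K4}]^e$. In such a frame both relations are transitive, there is no infinite $R_h$-path, and:

- if $xR_vx'R_hy'$, then $xR_hyR_vy'$ for some $y$ (by $\mathsf{LC}$);
- if $xR_vx'$ and $xR_hy$, then $x'R_hy'$ and $yR_vy'$ for some $y'$ (by $\mathsf{CR}$).

Suppose the formula fails at $x$. Let $O$ consist of $x$ and its $R_v$-successors. Call $w$ *good* if $w\models a$ and $oR_hw$ for some $o\in O$. There is a good point $w_0$.

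Given a good $w_n$, with $oR_hw_n$, choose $oR_vy_1R_v\cdots R_vy_k$ with $y_i\models\Box_hc_i$. The second frame condition gives $w_nR_vz_1R_v\cdots R_vz_k$ with $y_iR_hz_i$. By $\mathtt{Pass}^k$, the point $z_k$ has an $R_h$-successor $w_{n+1}$ satisfying $a$, and $w_{n+1}$ is good.

Put $v_0=w_0$. If $v_n=w_n$ or $v_nR_vw_n$, then $v_nR_vz_kR_hw_{n+1}$. The first frame condition gives $v_{n+1}$ with $v_nR_hv_{n+1}R_vw_{n+1}$. The $v_n$ form an infinite $R_h$-path, a contradiction. ∎

## 6 Linear time

The proof of Lemma 5.3 uses a separate branch for each witness, which linear time does not allow. We therefore need bodies in which one run can supply all the witnesses for a head point.

### 6.1 Linear vertical frames

In the model $\mathfrak N_K$, a pair of markers $d,e$, always $K$ levels apart, sweeps repeatedly through a chain. The head announces markers that are $K+2$ levels apart. A small formula will allow us to delete two points of the head and so close the gap.

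**Definition 6.1.** Let $K\ge2$ be even. The times of the body are the pairs $(s,n)\in\omega\times\omega$, lexicographically smaller pairs being later. The times with first coordinate $s$ form *sweep $s$*.

The vertical points are:

- $y_p$, of *level* $p$, for each $p<\omega$, present at all times;
- $d_{s,n}$, of level $2n$, and $e_{s,n}$, of level $2n+K$, present from time $(s,n)$ on.

A point sees exactly the points of equal or greater level. The variable $c$ is true at even levels. The variable $d$ is true only at the points $d_{s,n}$, and there only at time $(s,n)$. The variable $e$ is treated likewise.

The head is a reflexive chain $u_0<\dots<u_{K+2}$. The variable $c$ is true at even indices, and all other variables are false. The set $E_{u_j}(n)$ is the run, from time $(n,n)$, of
$$d_{n,n}\ \text{ if }j=0,\qquad y_{2n+j}\ \text{ if }1\le j\le K+1,\qquad e_{n,n}\ \text{ if }j=K+2.$$

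**Lemma 6.2.** *For every formula $\psi$, the following holds in the body for all sufficiently large $n$. If $p,p'\ge2n$ have the same parity, then $\psi$ occurs on the run of $y_p$ from $(n,n)$ iff it occurs on the run of $y_{p'}$ from $(n,n)$.*

*Proof.* Describe a point of the body by $(s,n,p,\kappa)$. Here $(s,n)$ is its time, $p$ is its level, and $\kappa\in\{d,e,0\}$ records which marker variable, if any, is true there. Its description determines the descriptions of its successors. In particular, its strictly later successors are described by $(s',n',p,0)$ for the later times $(s',n')$. Call the point *idle* if $p>2n+K$; it then sees no marker vertically.

Put $(s,n,p,\kappa)\approx_N(s,n',p',\kappa)$ if

- $p,p'>2N+K$ and $p'-p=2\delta$ for an integer $\delta$;
- $\min(n,N)=\min(n',N)$;
- either $n'=n+\delta$, or both points are idle.

Given such $p,p'$ and any $s,l$, we have
$$(s,l,p,0)\approx_N(s,l',p',0),\qquad\text{where } l'=\begin{cases}\min(l,N)&\text{if }p>2l+K,\\ l+\delta&\text{otherwise.}\end{cases}\tag{1}$$
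Indeed, in the first case both points are idle, and in the second $l,l'>N$.

We claim that $\approx_N$-related points agree on formulas of modal depth at most $N$. They agree on variables, the relation is symmetric, and $\approx_{N+1}$ is contained in $\approx_N$. So it suffices to answer each move from an $\approx_{N+1}$-related pair, as displayed above, by an $\approx_N$-related pair.

A vertical move to level $q$ is answered at level $q+2\delta$, with the same marker. A move to a strictly later point $(s',l,p,0)$ is answered by (1). If $s'=s$, so that $l<n$, we must check that $l'<n'$. In the first case of (1),
$$l'=\min(l,N)<\min(n,N+1)\le n'.$$
In the second case the starting point is not idle, so $l'=l+\delta<n+\delta=n'$. This proves the claim.

Now let $\psi$ have depth $N$. By (1), for $p>2N+K$, the set of sweeps during which $\psi$ is true at $y_p$ at some time depends only on the parity of $p$. If this set is empty, $\psi$ occurs on neither run. Otherwise it occurs on both as soon as $n$ exceeds the least member of the set. ∎

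**Theorem 6.3.** *No logic that contains every $\mathtt{Race}^K$ and is contained in $(\mathsf{GL.3}\times\mathsf{S4.3})^e$ or in $(\mathsf{Grz.3}\times\mathsf{S4.3})^e$ is finitely axiomatizable.*

*Proof.* We check the conditions of Lemma 3.2 for $\mathfrak N_K$, where $K/2>2^m$. The first is clear.

For the third, the antecedent of $\mathtt{Race}^K$ holds at $u_0$. In the body, $\Diamond_h^+d$ is equivalent to $d$, and $\Diamond_h^+e$ to $e$. Moreover $d\wedge\mathtt{Path}(e)$ is false there: the path must climb at least $K+2$ levels, while the markers are $K$ levels apart. In the head both $d$ and $e$ are false. So both disjuncts in the consequent are false everywhere, and $\mathtt{Race}^K$ fails at $u_0$.

For the second, let $\varphi$ belong to the logic, with $|\varphi|\le m$, and fix $\sigma$. At most $2^m$ head points are the last of their type. Hence one of the pairs $\{u_1,u_2\},\dots,\{u_{K-1},u_K\}$ contains no such point. Delete this pair. Let $D$ be the remaining chain $v_0<\dots<v_K$, and let $g$ be the inclusion. Each deleted point has a point of the same type above it in $D$, so condition 1 of Lemma 3.3 holds.

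Choose $n$ so that, for each subformula $\Diamond_h\psi$ of $\varphi$:

- Lemma 6.2 applies to $\sigma(\psi)$ and $n$;
- for each head point $u$, the formula $\sigma(\psi)$ occurs in $E_u(n)$ iff it occurs in $E_u(n')$ for most $n'$.

Most $n$ satisfy these finitely many requirements. Use a single branch, at time $(n,n)$, with
$$\iota(v_0)=d_{n,n},\qquad\iota(v_i)=y_{2n+i}\ \ (0<i<K),\qquad\iota(v_K)=e_{n,n}.$$
The levels increase strictly, so $\iota$ is an embedding. Each $v_i$ is $u_i$ or $u_{i+2}$, so condition 2 follows from Lemma 6.2 and the choice of $n$. The resulting frame has Noetherian linear time and linearly preordered vertical frames, so it validates $\varphi$. Lemma 3.3 applies. ∎

### 6.2 Noetherian vertical frames

A simpler missing-colour model strengthens the incompleteness results of [1] for linear time.

**Theorem 6.4.** *Let $\mathsf H\in\{\mathsf{GL.3},\mathsf{Grz.3}\}$ and $\mathsf V\in\{\mathsf{GL},\mathsf{Grz}\}$. No logic that contains every $\mathtt{Fan}^k$ and is contained in $(\mathsf H\times\mathsf V)^e$ is finitely axiomatizable.*

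*Proof.* Let $k>2^m$. The times of the body are the natural numbers, smaller numbers being later. There is a root $r$, present at all times. For each $n$ and each $i\in\{1,\dots,k\}$ with $i\not\equiv n\pmod k$, there is a leaf $\ell_{n,i}$, present from time $n$ on. The root sees every leaf. There are no other vertical edges, apart from loops when $\mathsf V=\mathsf{Grz}$. The variable $c_i$ is true only at the leaves $\ell_{n,i}$, and there only at time $n$.

The head is a frame of the same shape, with root $u_0$ and leaves $u_1,\dots,u_k$. All variables are false in it. Let $E_{u_0}(n)$ be the run of $r$ from $n$. For $i\geq 1$, let $E_{u_i}(n)$ be the run of $\ell_{n',i}$ from $n'$, where $n'\ge n$ is least with $n'\not\equiv i\pmod k$.

The antecedent of $\mathtt{Fan}^k$ holds at $u_0$. However, $\Diamond_v\Diamond_h^+c_i$ fails at $(n,r)$ when $i\equiv n\pmod k$, and $\Diamond_v\bigvee_ic_i$ fails at $u_0$. So $\mathtt{Fan}^k$ fails at $u_0$.

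For a fixed formula and a fixed head point $u$, whether the formula occurs in $E_u(n)$ is eventually independent of $n$. For $u_0$ this holds because the sets increase. Truth at a leaf depends only on its run, which is one $c_i$-point followed by a chain of blank points. A formula of depth $N$ cannot distinguish two blank points, or two first points for the same $i$, that are each followed by at least $N$ blank points. This gives the claim for $u_i$.

Given $\varphi$ in the logic with $|\varphi|\le m$, and $\sigma$, some leaf $u_b$ has the same type as another leaf. Let $D$ be the head without $u_b$, and let $g$ be the inclusion. For a large $n\equiv b\pmod k$, use the single branch at time $n$ with $\iota(u_0)=r$ and $\iota(u_i)=\ell_{n,i}$. Both conditions of Lemma 3.3 hold, and Lemma 3.2 finishes the proof. ∎

We can now collect our results.

**Theorem 6.5.** *The logic $(\mathsf H\times\mathsf V)^e$ is not finitely axiomatizable, and in particular differs from $[\mathsf H,\mathsf V]^e$, in each of the following cases:*

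1. *$\mathsf H\in\{\mathsf{GL},\mathsf{Grz},\mathsf{GL.3},\mathsf{Grz.3}\}$ and $\mathsf V\in\{\mathsf{K4},\mathsf{S4},\mathsf{K4.3},\mathsf{S4.3}\}$;*
2. *$\mathsf H\in\{\mathsf{K4.3},\mathsf{S4.3},\mathsf{GL.3},\mathsf{Grz.3}\}$ and $\mathsf V\in\{\mathsf{GL},\mathsf{Grz}\}$.*

*Proof.* For $\mathsf H\in\{\mathsf{GL},\mathsf{Grz}\}$, use Proposition 4.2 and Theorem 5.4. For the other cases, use Proposition 4.4 with Theorems 6.3 and 6.4. ∎

## 7 The tangled axiomatization

For $(\mathsf{GL}\times\mathsf{K4})^e$ and $(\mathsf{GL}\times\mathsf{S4})^e$, the inability to express tangles is the only obstruction to completeness. Fix $\mathsf V\in\{\mathsf{K4},\mathsf{S4}\}$.

Extend the language with a formula $\langle\Gamma\rangle$ for each finite non-empty set $\Gamma$ of formulas. It is true at a point if some infinite vertical path from that point makes each member of $\Gamma$ true infinitely often. The calculus $\mathsf C$ has the rules of modus ponens and necessitation for both boxes. Its axioms are all instances, in the extended language, of the axioms of $[\mathsf{GL},\mathsf V]^e$ and of

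- $\mathsf{Fix}$: $\ \langle\Gamma\rangle\to\Diamond_v(\gamma\wedge\langle\Gamma\rangle)$, for $\gamma\in\Gamma$;
- $\mathsf{Ind}$: $\ \Box_v^+\big(\varphi\to\bigwedge_{\gamma\in\Gamma}\Diamond_v(\gamma\wedge\varphi)\big)\to(\varphi\to\langle\Gamma\rangle)$;
- $\mathsf{Cont}^k$: $\ \langle\Box_h\varphi_1,\dots,\Box_h\varphi_k\rangle\to\Box_h\langle\varphi_1,\dots,\varphi_k\rangle$, for each $k\ge1$.

These are sound; for $\mathsf{Cont}^k$, note that a vertical path persists to all later times. By $\mathsf{Fix}$ and $\mathsf{Ind}$, the tangle is provably monotone in each argument.

We use two published results.

- **Finite model property** ([9]; see also [4]). In the language with $\Diamond_v$ and tangles, $\mathsf V+\mathsf{Fix}+\mathsf{Ind}$ proves every formula valid on all finite $\mathsf V$-frames.
- **Kruskal's theorem** [10]. In any infinite sequence of finite rooted trees labelled from a finite set, some tree maps into a later one by an injection preserving labels and the ancestor relation.

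### 7.1 Moments

Fix a finite set $\Sigma$ closed under subformulas. A *letter* is a member of $\Sigma$ that is a variable or has the form $\Diamond_h\psi$. A *vertical formula* is built from letters using Booleans, $\Diamond_v$ and tangles. Every member of $\Sigma$ is vertical.

A *moment* is a finite $\mathsf V$-model, with relation $S$ and a distinguished root, that interprets the letters as if they were variables. By the finite model property, vertical formulas true in all moments are derivable. For a point $w$ of a moment, let $\tau(w)$ be the conjunction of the members of $\Sigma$ true at $w$ and the negations of the others. Write $w\prec v$ if $wSv$ but not $vSw$.

A *simulation* between two moments is a relation $Z$ such that, whenever $wZw'$, we have $\tau(w)=\tau(w')$, and each successor of $w$ is $Z$-related to a successor of $w'$. Write $\mathfrak m\sqsubseteq\mathfrak m'$ if some simulation links the roots. This is a preorder.

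**Lemma 7.1.** *Every infinite sequence of moments has $i<j$ with $\mathfrak m_i\sqsubseteq\mathfrak m_j$.*

*Proof.* We may assume that all roots have the same value of $\tau$. Unravel each moment into the finite tree of strictly ascending sequences of clusters that start at the root's cluster. Label each node by the set of values of $\tau$ in its last cluster, and by whether that cluster is reflexive. Kruskal's theorem gives an embedding of the $i$-th tree into the $j$-th.

Relate $w$ to $w'$ if $\tau(w)=\tau(w')$ and a node ending in the cluster of $w$ is sent to a node ending in the cluster of $w'$. This is a simulation. It remains one when we add the pair of roots, because the root node is sent either strictly above the root node or to a root node with the same label. ∎

Given an assignment $\theta$ of vertical formulas to the points of a moment, define $\theta^*$ by recursion from the final clusters:
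$$\theta^*(w)=\begin{cases}\theta(w)\wedge\bigwedge_{w\prec v}\Diamond_v\theta^*(v)&\text{if }w\text{ is irreflexive},\\[2pt]
\theta(w)\wedge\big\langle\,\theta(u)\wedge\bigwedge_{w\prec v}\Diamond_v\theta^*(v)\ :\ wSuSw\,\big\rangle&\text{otherwise.}\end{cases}$$
By transitivity and the meaning of the tangle,
$$\theta^*(w)\to\Diamond_v\theta^*(v)\ \text{ is true in all moments whenever }wSv.\tag{2}$$
Let $\mathrm{Sim}(\mathfrak m)$ be $\tau^*$ of the root of $\mathfrak m$.

**Lemma 7.2.**

1. *$\mathrm{Sim}(\mathfrak m)$ is true at the root of $\mathfrak m'$ iff $\mathfrak m\sqsubseteq\mathfrak m'$. In that case $\vdash\mathrm{Sim}(\mathfrak m')\to\mathrm{Sim}(\mathfrak m)$.*
2. *For each vertical formula $\chi$ there are finitely many moments $\mathfrak m_i$, each satisfying $\chi$ at its root, such that $\vdash\chi\to\bigvee_i\mathrm{Sim}(\mathfrak m_i)$.*

*Proof.* By (2), the relation "$w'\models\tau^*(w)$" is a simulation. Conversely, if $Z$ is a simulation and $wZw'$, then $w'\models\tau^*(w)$, by induction along the recursion. For reflexive $w$, the required path is obtained by applying $Z$ to a path that cycles through the cluster of $w$. Since $\sqsubseteq$ is transitive, the implication in item 1 is true in all moments, hence derivable.

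By Lemma 7.1, among the moments satisfying $\chi$ at the root there are finitely many such that every other lies $\sqsubseteq$-above one of them. The implication in item 2 is then true in all moments, hence derivable. ∎

Next we describe what a point requires of its future. Let
$$\nu(w)=\bigwedge\{\neg\psi\wedge\neg\Diamond_h\psi:\Diamond_h\psi\in\Sigma\text{ is false at }w\}.$$
A *request* in $\mathfrak m$ is a path $w_0S\cdots Sw_l$ from the root, with $l\ge0$, together with some $\Diamond_h\psi\in\Sigma$ true at $w_l$. Its formula is
$$\chi=\nu^*(w_0)\wedge\Diamond_v\big(\nu^*(w_1)\wedge\cdots\Diamond_v(\nu^*(w_l)\wedge\psi)\cdots\big).$$

**Lemma 7.3.** *If $\chi$ is the formula of a request in $\mathfrak m$, then $\vdash\mathrm{Sim}(\mathfrak m)\to\Diamond_h\chi$.*

*Proof.* Horizontal transitivity gives $\vdash\tau(w)\to\Box_h\nu(w)$. Induction along the recursion gives $\vdash\tau^*(w)\to\Box_h\nu^*(w)$, using $\mathsf{CR}$ for the diamonds, and monotonicity with $\mathsf{Cont}^k$ for the tangles.

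Let $\chi_i$ be the part of $\chi$ that begins with $\nu^*(w_i)$. Then $\vdash\tau^*(w_l)\to\Diamond_h\chi_l$. Suppose $\vdash\tau^*(w_{i+1})\to\Diamond_h\chi_{i+1}$. By (2) and $\mathsf{LC}$, the formula $\tau^*(w_i)$ implies $\Diamond_h\Diamond_v\chi_{i+1}$. It also implies $\Box_h\nu^*(w_i)$, and hence $\Diamond_h\chi_i$. ∎

### 7.2 Completeness

**Theorem 7.4.** *A formula of the extended language is derivable in $\mathsf C$ iff it is valid on all expanding frames with $\mathsf{GL}$ time and vertical $\mathsf V$-frames. In particular, $(\mathsf{GL}\times\mathsf V)^e$ is the set of tangle-free theorems of $\mathsf C$.*

*Proof.* Let $\varphi$ be consistent, and let $\Sigma$ be its set of subformulas. Call a sequence $\mathfrak m_0,\dots,\mathfrak m_n$ *viable* if
$$\mathrm{Sim}(\mathfrak m_n)\wedge\textstyle\bigwedge_{i\le n}\Box_h\neg\mathrm{Sim}(\mathfrak m_i)$$
is consistent. By Lemma 7.2 there is $\mathfrak m_0$ satisfying $\varphi$ at its root with $\mathrm{Sim}(\mathfrak m_0)$ consistent. By Löb's rule, the sequence consisting of $\mathfrak m_0$ alone is viable.

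Take a viable sequence and a request in $\mathfrak m_n$ with formula $\chi$. Put $\beta=\bigwedge_{i\le n}\neg\mathrm{Sim}(\mathfrak m_i)$. By Lemmas 7.3 and 7.2, there is $\mathfrak m'$ satisfying $\chi$ at its root such that $\Diamond_h\mathrm{Sim}(\mathfrak m')\wedge\Box_h\beta$ is consistent. By Löb's axiom and transitivity,
$$\mathrm{Sim}(\mathfrak m')\wedge\Box_h\neg\mathrm{Sim}(\mathfrak m')\wedge\beta\wedge\Box_h\beta$$
is consistent. So appending $\mathfrak m'$ gives a viable sequence. Moreover, $\mathfrak m_i\not\sqsubseteq\mathfrak m'$ for all $i\le n$, by Lemma 7.2.

For a moment $\mathfrak m$ with root $w_0$, let $U(\mathfrak m)$ be the tree of finite sequences
$$x=((w_1,k_1),\dots,(w_l,k_l)),\qquad w_0Sw_1S\cdots Sw_l,\quad k_i<\omega.$$
Order it by proper extension if $\mathsf V=\mathsf{K4}$, and by extension if $\mathsf V=\mathsf{S4}$. The map $x\mapsto\bar x=w_l$ is a p-morphism. Infinite paths project and lift along it, so it preserves tangles as well.

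We build a tree of times, each carrying a moment, beginning with $\mathfrak m_0$. Suppose $t$ carries $\mathfrak m$. For each $x\in U(\mathfrak m)$ and each $\Diamond_h\psi\in\Sigma$ true at $\bar x$, add a child of $t$. It carries the moment $\mathfrak m'$ obtained above from the sequence of moments leading to $t$ and the corresponding request. By Lemma 7.1 the tree has no infinite branch, so its proper-descendant relation is a $\mathsf{GL}$-frame.

For each such child, define $f:U(\mathfrak m)\to U(\mathfrak m')$ by recursion on length. It sends the root to the root and immediate successors to immediate successors, so that
$$\overline{f(y)}\models\nu^*(\bar y)\ \text{ for all }y,\qquad\qquad\overline{f(x)}\models\psi.$$
On initial segments of $x$, use the witnesses for $\chi$. Elsewhere, use (2). Choose the indices $k_i$ so as to make $f$ injective. Then $f$ is an embedding as a subframe. Since time is a tree, we may rename points so that all these embeddings are inclusions.

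This yields an expanding frame in which a time carrying $\mathfrak m$ has vertical frame $U(\mathfrak m)$. Make a variable true at $(t,x)$ iff it is true at $\bar x$. By induction, the same equivalence holds for all members of $\Sigma$. The vertical cases follow from the p-morphism. If $\Diamond_h\psi$ is true at $\bar x$, a child of $t$ supplies a witness. If it is false, then $\nu$ makes both $\psi$ and $\Diamond_h\psi$ false at the image of $x$ in every child, and hence in every descendant. Therefore $\varphi$ is satisfied at the root. ∎

As in [6], no bound can be placed on the width of the continuity axioms, even for tangle-free theorems.

**Proposition 7.5.** *For every $r$, some $\mathtt{Trouble}^k$ is not derivable in $\mathsf C$ when $\mathsf{Cont}^j$ is allowed only for $j\le r$.*

*Proof.* Lemma 5.3 extends to formulas with tangles. A tangle is true in the head iff each of its members is true at some head point. It is true at $t_*$ iff each member is true at infinitely many points of $D$. These conditions agree by the choice of $g$.

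All instances of $\mathsf{Fix}$ and $\mathsf{Ind}$ are true in $\mathfrak M_k$, since its vertical semantics is standard. The remaining axioms may be taken to be the instances of finitely many valid formulas. For large $k$ they are therefore true everywhere in $\mathfrak M_k$, in the strict reading. The rules preserve this, whereas $\mathtt{Trouble}^k$ fails by Lemma 5.2. ∎

## 8 Concluding remarks

The logics $(\mathsf{GL}\times\mathsf{GL})^e$ and $(\mathsf{GL}\times\mathsf{K4})^e$ behave very differently: the first equals its commutator [1], while the second has no finite axiomatization. Theorem 7.4 locates the difference. Löb's axiom has to be applied to statements that a finite configuration is present, and over $\mathsf{K4}$ these statements require tangles of arbitrary width.

Our results do not decide finite axiomatizability for every pair with a Noetherian vertical component; $(\mathsf{Grz}\times\mathsf{GL})^e$ and $(\mathsf{GL.3}\times\mathsf{GL.3})^e$ are two such cases. They also leave open whether the logics of Theorem 6.5 have infinite axiomatizations in finitely many variables, and whether Theorem 7.4 has a natural analogue for linear time.
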